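\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ls}{\lesssim}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\epsilon}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bW}{\mathbf{W}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Scattering for the Euler--Poisson ion system]{Scattering results for the Euler--Poisson ion system with small non-localized data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Euler--Poisson system for ions with Boltzmann electrons on $\R^3$. We prove that irrotational perturbations of the constant state which are small in a Sobolev space are global and scatter. No spatial decay and no symmetry is required. The result is uniform in the ion temperature and includes cold ions. For data with vorticity we obtain a lifespan inversely proportional to the size of the vorticity. The proof rests on Strichartz estimates localized to cubes, the vanishing of the nonlinearity at zero frequency, and the transference of a bilinear estimate to $V^p$ spaces with $p>2$. This range of $p$ allows an energy estimate to pay for the derivatives lost in the quasilinear terms.
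\end{abstract}
\maketitle

\section{Introduction}
This paper is concerned with the following Euler--Poisson system on $\R\times\R^3$:
\begin{equation}\label{EP}
\begin{aligned}
&\partial_t\rho+\dv(\rho v)=0,\qquad
\partial_tv+v\cdot\nabla v+\tau\nabla\log\rho+\nabla\phi=0,\\
&\Delta\phi=e^\phi-\rho,\qquad (\rho,v)(0)=(1+n_0,v_0).
\end{aligned}
\end{equation}
Here $\rho=1+n$ and $v$ are the density and the velocity of the ions, $\phi$ is the electric potential, and $\tau\ge0$ is the ratio of the ion and electron temperatures. The system comes from the two-fluid model of a plasma by neglecting the electron mass, which leaves the electron density $e^\phi$. The case $\tau=0$ is the cold ion model. We measure the perturbation as follows.

\begin{dfn}
The space $\cH^s$ is given by the norm
\[
\|(n,v)\|_{\cH^s}^2=\tau\|n\|_{H^s}^2+\|n\|_{H^{s-1}}^2+\|v\|_{H^s}^2 .
\]
\end{dfn}

Solutions conserve the energy
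\begin{equation}\label{Ham}
\mathcal E=\int\tfrac12\rho|v|^2+\tau(\rho\log\rho-n)+\tfrac12|\nabla\phi|^2+(\phi-1)e^\phi+1\,dx ,
\end{equation}
which near the constant state is comparable to $\|(n,v)\|_{\cH^0}^2$. Our goal is to show that the constant state is asymptotically stable under irrotational perturbations that are small only in a higher norm of this scale.

Without the electric field, arbitrarily small smooth perturbations can form singularities \cite{Sid}. Guo \cite{Guo} found that the field prevents this for electrons. The closest result to ours is that of Guo and Pausader \cite{GP}, who constructed global irrotational solutions of \eqref{EP} for $\tau>0$. Their data are small in a high Sobolev norm, in $\dot H^{-1}$, and in a Sobolev space based on $L^{10/9}$. The last condition localizes the data and yields the integrable decay rate $t^{-16/15}$, on which their energy estimate depends. The theorem of Guo, Ionescu and Pausader \cite{GIP} for the two-fluid Euler--Maxwell system also requires localized data. So does the work of Ionescu and Lie \cite{IL}, who showed for the Euler--Maxwell system for electrons that solutions live for the inverse of the size of the vorticity. For $\tau=0$ the local theory is in \cite{LLS}, and singularity formation in one dimension is studied in \cite{BCK}. We know of no global existence theorem for $\tau=0$, even for localized data.

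Global results without localization are available for some other quadratic problems in three dimensions. They include quasilinear Klein--Gordon equations (see \cite[Remark 1.8]{GY} and the references there), the Gross--Pitaevskii equation under angular regularity \cite{GHN}, and quadratic Schr\"odinger equations \cite{BBC}. System \eqref{EP} is quasilinear and has no spectral gap, and to our knowledge no such result was known for it.

Let us describe the linear flow. Put
\[
c(r)=\big(\tau+\la r\ra^{-2}\big)^{1/2},\qquad \Lambda(r)=rc(r),
\]
and use the same letters for the multipliers $c(|D|)$ and $\Lambda(|D|)$. The unknown
\begin{equation}\label{defu}
u=cn-i|D|^{-1}\dv v
\end{equation}
satisfies an equation of the form
\begin{equation}\label{duh}
u(t)=e^{-it\Lambda}u_0+\int_0^te^{-i(t-s)\Lambda}\cN(s)\,ds .
\end{equation}
If $\curl v=0$, then $\|u\|_{H^s}=\|(n,v)\|_{\cH^s}$. Our first theorem is the following.

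\begin{thm}[Scattering results]\label{thm1}
There is an absolute integer $N_0$ with the following property. For each integer $N\ge N_0$ and each $\tau_0>0$ there is $\eps_0>0$ such that, if
\[
0\le\tau\le\tau_0,\qquad \curl v_0=0,\qquad \eps:=\|(n_0,v_0)\|_{\cH^N}\le\eps_0,
\]
then \eqref{EP} has a unique global solution $(n,v)\in C(\R;\cH^N)$, and
\[
\|(n,v)\|_{L^\infty_t\cH^N}+\|(n,v)\|_{L^2_tW^{1,\infty}_x}\ls\eps .
\]
Moreover, there are $u_\pm\in H^N$ such that for every $s<N$
\[
\|u(t)-e^{-it\Lambda}u_\pm\|_{H^s}\to0\qquad\text{as }t\to\pm\infty .
\]
\end{thm}

Sobolev data give no rate of decay. The Strichartz norms are at best square integrable in time, and this does not control a quadratic term. We follow the scheme by which Yang \cite{Yang} proved scattering for Dirac Hartree-type equations. There the equation is diagonalized, and the interaction of two high frequencies with a low one is handled by a null structure and by Strichartz estimates on cubes of the size of the low frequency. Estimates of this type go back to \cite{KT}; see also \cite{BH}. A bilinear bound for free waves is then carried to $V^2$ by a positivity argument, due to Herr and Yang \cite{HY}.

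This scheme suits \eqref{EP} for three reasons. First, the divergence form of the equations takes the place of the Dirac null structure. Second, the estimate on cubes uses only the curvature in the two angular directions. It therefore does not see the inflection point of $\Lambda$. It is also strong enough to compensate for the degeneration of the three-wave phases at zero frequency. Third, the positivity argument works in $V^p$ for all $p<4$. We can thus prove the trilinear estimate with the high frequencies in $V^{9/4}$, and we have
\begin{equation}\label{interp}
\|f\|_{V^{9/4}}\ls\|f\|_{V^2}^{8/9}\|f\|_{L^\infty_tL^2_x}^{1/9}.
\end{equation}
Hence a uniform bound in a much higher Sobolev norm repays every derivative that is lost. This is what makes the scheme usable for a quasilinear system.

The uniform bound comes from a modified energy, in the manner of \cite{Sha,HITW}. Pairing such an energy with $L^2_t$ Strichartz norms to treat non-localized data is an idea used in \cite{Zhe}. The modulation argument for non-resonant interactions is as in \cite{HHK,BH}. For fixed $\tau>0$, the decay rate $t^{-4/3}$ and a lower bound for the phases were found in \cite{GP}; we prove the uniform versions that we need.

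The same proof allows vorticity.

\begin{thm}\label{thm2}
There is an absolute integer $k<N_0$ with the following property. In Theorem~\ref{thm1}, replace $\curl v_0=0$ by $\delta:=\|\curl v_0\|_{H^k}>0$. Then there is $\kappa=\kappa(N,\tau_0)>0$ such that the solution exists for $|t|\le\kappa/\delta$. On this interval,
\[
\|(n,v)(t)\|_{\cH^N}\ls\eps,\qquad \|\curl v(t)\|_{H^k}\ls\delta .
\]
\end{thm}

\begin{rmk}
The constants are independent of $\tau\in[0,\tau_0]$. We make no attempt to minimize $N_0$ or $k$. The time $\delta^{-1}$ is the time scale of incompressible flow, but we do not prove that it is optimal.
\end{rmk}

\subsection{Notation}
Implicit constants may depend on $\tau_0$ and $N$. An exponent denoted by $C$ is always an absolute constant. The letters $\lambda,\mu,\nu$ stand for numbers in $2^{\mathbb Z}$. The operator $P_\lambda$ is the Littlewood--Paley projection to $|\xi|\sim\lambda$, and $\widetilde P_\lambda$ is a fattened version. A function \emph{has frequency} $\lambda$ if its spatial Fourier support lies in $|\xi|\sim\lambda$. We write
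\[
K=(1-\Delta)^{-1},\quad g=|D|^{-1}\dv v,\quad v^\parallel=-\nabla|D|^{-1}g,\quad v^\perp=v-v^\parallel,\quad \omega=\curl v .
\]
Uniformly in $\tau$ we have $\la\xi\ra^{-1}\le c\ls1$ and $|\partial^\alpha c|\ls c\la\xi\ra^{-|\alpha|}$. Bernstein's inequality gives
\begin{equation}\label{Bern}
\sum_\mu\la\mu\ra^j\|P_\mu F\|_{L^\infty}\ls\|F\|_{W^{j+1,10}} .
\end{equation}

For $n$ small in $H^2$, the Poisson equation $\phi=K(n-(e^\phi-1-\phi))$ has a unique small solution. It is bounded by $n$ in each of $L^\infty$, $H^j$ and $W^{j,10}$. In particular $\|\phi\|_{H^1}\sim\|n\|_{H^{-1}}$, which gives $\mathcal E\sim\|(n,v)\|_{\cH^0}^2$.

We use the standard local theory, obtained by the energy method (see \cite{LLS}). Small data in $\cH^N$, $N\ge4$, give a unique solution in $C([0,T];\cH^N)$. It depends continuously on the data, keeps any further Sobolev regularity, and can be continued as long as its norm remains small.

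\section{Null structures}
We first diagonalize the linear part. For a pair $\bW=(a,v)$ let $\mathcal L\bW=(c\dv v,\,c\nabla a)$, and introduce the modes
\begin{equation}\label{modes}
W^\pm=a\mp ig,\qquad W^0=v^\perp .
\end{equation}
On the mode $W^\sigma$, $\sigma\in\{1,-1,0\}$, the operator $\partial_t+\mathcal L$ acts as $\partial_t+i\sigma\Lambda$. The function $u$ is the mode $W^+$ of $(cn,v)$. Put
\[
G=\tau(\log(1+n)-n)+\phi-Kn,\qquad G_2=-\tfrac\tau2n^2-\tfrac12K\big[(Kn)^2\big].
\]

\begin{lem}\label{lem:null}
We have $(\partial_t+i\Lambda)u=\cN=\cN_2+\cN_3+\cN_\perp$, where
\begin{align*}
\cN_2&=-c\dv(nv^\parallel)-i|D|\big(G_2+\tfrac12|v^\parallel|^2\big),\qquad \cN_3=-i|D|(G-G_2),\\
\cN_\perp&=-c(v^\perp\cdot\nabla n)+i|D|^{-1}\dv\big(v^\perp\cdot\nabla v+v^\parallel\cdot\nabla v^\perp\big).
\end{align*}
The term $\cN_2$ is a finite sum of expressions $m_0(D)\big(m_1(D)u_1\cdot m_2(D)u_2\big)$ with $u_1,u_2\in\{u,\bar u\}$ and
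\begin{equation}\label{null}
|m_0(\xi)|\ls|\xi|,\qquad |m_1(\xi)|+|m_2(\xi)|\ls\la\xi\ra .
\end{equation}
For small $n$ and $j\ge0$ we have $\|G-G_2\|_{H^j}\ls\|n\|_{L^\infty}^2\|n\|_{H^j}$.
\end{lem}
\begin{proof}
The system reads
\[
\partial_tn+\dv v=-\dv(nv),\qquad \partial_tv+\nabla c^2n=-v\cdot\nabla v-\nabla G .
\]
The formula follows from $\dv v^\perp=0$ and $v^\parallel\cdot\nabla v^\parallel=\frac12\nabla|v^\parallel|^2$. We obtain \eqref{null} from $n=c^{-1}\operatorname{Re}u$ and $v^\parallel=\nabla|D|^{-1}\operatorname{Im}u$. Finally, $G_2$ is the quadratic part of $G$, so the last bound follows from Moser's inequalities and the Poisson equation.
\end{proof}

Next we examine the phases. With $s=\la r\ra^{-2}$, differentiation of $\Lambda^2=\tau r^2+1-s$ gives
\begin{equation}\label{Lder}
\Lambda'=\frac{\tau+s^2}{(\tau+s)^{1/2}},\qquad
\Lambda''=-\frac{rs^2}{(\tau+s)^{3/2}}\,(3s^2+4\tau s-\tau).
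\end{equation}
Consequently $\Lambda'$ is comparable to a constant on each dyadic interval, and
\begin{equation}\label{Lsym}
\la r\ra^{-3}\le\Lambda'(r)\le c(r),\qquad |\Lambda^{(j)}(r)|\ls r^{1-j}\Lambda'(r)\quad(j\ge1).
\end{equation}

\begin{lem}\label{lem:phase}
If $\xi_0+\xi_1+\xi_2=0$, $r_j=|\xi_j|$ and $r_0\le r_1\le r_2$, then for all signs
\begin{equation}\label{phase1}
|\Lambda(r_0)\pm\Lambda(r_1)\pm\Lambda(r_2)|\gtrsim\frac{r_0r_1^2}{\la r_0\ra^2\la r_1\ra^2}.
\end{equation}
If $R\ge2r$, then
\begin{equation}\label{phase2}
\Lambda(R)-\Lambda(r)\gtrsim\la r\ra^{-2}\Lambda(R).
\end{equation}
\end{lem}
\begin{proof}
Since $\Lambda$ increases, the left side of \eqref{phase1} is at least $\Lambda(r_0)+\Lambda(r_1)-\Lambda(r_0+r_1)$. Since $c$ decreases and is bounded, this is at least
\[
r_0\big(c(r_0)-c(r_0+r_1)\big)\gtrsim r_0\big(\la r_0\ra^{-2}-\la r_0+r_1\ra^{-2}\big),
\]
which gives \eqref{phase1}. For \eqref{phase2}, use
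\[
\Lambda(R)^2-\Lambda(r)^2=(R^2-r^2)\big(\tau+\la r\ra^{-2}\la R\ra^{-2}\big)\gtrsim\la r\ra^{-2}\Lambda(R)^2 .\qedhere
\]
\end{proof}

\section{Linear and Bilinear Estimates}
\subsection{Free solutions}
Fix a small constant $\kappa_0=\kappa_0(\tau_0)$. By a \emph{cube at scales} $(\mu,\lambda)$ we mean a cube of side $\kappa_0\mu$ that meets the annulus $|\xi|\sim\lambda$, where $\mu\ls\lambda$. For a function $\chi$ put $\mathcal K_\chi(t,x)=\int e^{i(x\cdot\xi-t\Lambda(|\xi|))}\chi(\xi)\,d\xi$. The following lemma is proved in the Appendix.

\begin{lem}\label{lem:kernel}
If $\chi$ is a bump function adapted to a cube at scales $(\mu,\lambda)$, then
\begin{equation}\label{ker1}
|\mathcal K_\chi(t,x)|\ls\mu\lambda\la\lambda\ra^3|t|^{-1}.
\end{equation}
If $\chi$ is a radial bump function adapted to $|\xi|\sim\lambda$, then
\begin{equation}\label{ker2}
|\mathcal K_\chi(t,x)|\ls\lambda\la\lambda\ra^C\la t\ra^{-4/3}.
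\end{equation}
\end{lem}

\begin{lem}[Strichartz estimates]\label{lem:stri}
Let $F=e^{-it\Lambda}f$ have frequency $\lambda$ and $\|f\|_{L^2}=1$. Then
\begin{equation}\label{stri}
\begin{gathered}
\|F\|_{L^3_tL^6_x}\ls\lambda^{2/3}\la\lambda\ra^C,\qquad
\|F\|_{L^{9/2}_tL^3_x}\ls\lambda^{1/6}\la\lambda\ra^C,\\
\|F\|_{L^2_tL^{10}_x}\ls\lambda^{2/5}\la\lambda\ra^C .
\end{gathered}
\end{equation}
If $\widehat f$ is supported in a cube at scales $(\mu,\lambda)$, then
\begin{equation}\label{locstri}
\|F\|_{L^4_{t,x}}\ls(\mu\lambda)^{1/4}\la\lambda\ra^C .
\end{equation}
\end{lem}
\begin{proof}
A kernel bound $\alpha|t|^{-\theta}$, interpolated with the $L^2$ bound, gives an $L^{r'}\to L^r$ bound $(\alpha|t|^{-\theta})^{1-2/r}$. By the $TT^*$ argument and the Hardy--Littlewood--Sobolev inequality,
\[
\|F\|_{L^p_tL^r_x}\ls \alpha^{\frac12-\frac1r}\qquad\text{if }\ 0<\tfrac1p=\theta\big(\tfrac12-\tfrac1r\big)<\tfrac12 .
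\]
From \eqref{ker1} we get \eqref{locstri}. Covering the annulus by $O(1)$ cubes with $\mu=\lambda$, we also get the $L^3_tL^6_x$ bound. From \eqref{ker2} we get the $L^{9/2}_tL^3_x$ bound. For $r=10$, \eqref{ker2} gives the integrable decay $\la t\ra^{-16/15}$, and we use Young's inequality instead.
\end{proof}

Fix a nonzero Schwartz function $\psi$ with compactly supported Fourier transform. Let $h=\la\cdot\ra^{-4}*|\psi|^2$ and $h_\mu=\mu^3h(\mu\,\cdot)$. Then $h\in L^1$, $h(x)\gtrsim\la x\ra^{-4}$, and $\widehat h$ has compact support.

\begin{lem}\label{lem:bil}
If $F=e^{-it\Lambda}f$ has frequency $\lambda$ and $\mu\ls\lambda$, then
\[
\big\|h_\mu*|F|^2\big\|_{L^2_{t,x}}\ls(\mu\lambda)^{1/2}\la\lambda\ra^C\|f\|_{L^2}^2 .
\]
\end{lem}
\begin{proof}
Write $f=\sum_Qf_Q$, where the $\widehat{f_Q}$ are supported in disjoint cubes at scales $(\mu,\lambda)$. Then $h_\mu*(F_Q\overline{F_{Q'}})$ vanishes unless $\operatorname{dist}(Q,Q')\ls\mu$, and each $Q$ has $O(1)$ such neighbours. By \eqref{locstri}, the norm is at most a constant times
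\[
\sum_{\operatorname{dist}(Q,Q')\ls\mu}\|F_Q\|_{L^4}\|F_{Q'}\|_{L^4}\ls(\mu\lambda)^{1/2}\la\lambda\ra^C\sum_Q\|f_Q\|_{L^2}^2 .\qedhere
\]
\end{proof}

\subsection{Transference Principle}
A $U^p$ atom is a finite sum $\sum_j\mathbf 1_{I_j}(t)e^{-it\Lambda}f_j$ with $\sum_j\|f_j\|_{L^2}^p\le1$. The $I_j$ are disjoint intervals of the form $[t_j,t_j')$, possibly unbounded on either side. The space $U^p$ is the corresponding atomic space. The space $V^p$ consists of the right-continuous functions $f:\R\to L^2$ for which
\[
\|f\|_{V^p}=\|f\|_{L^\infty_tL^2_x}+\sup_{t_0<\dots<t_J}\Big(\sum_j\|e^{it_j\Lambda}f(t_j)-e^{it_{j-1}\Lambda}f(t_{j-1})\|_{L^2}^p\Big)^{1/p}
\]
is finite. We use the same notation for complex conjugates, with $\Lambda$ replaced by $-\Lambda$. Inequality \eqref{interp} is immediate from the definition.

We need two facts from \cite[Section 2]{HHK} and \cite{KTV}. First, $U^p\subset V^p\subset U^q$ for $p<q$. Second, for $F\in L^1_tL^2_x$,
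\begin{equation}\label{dual}
\Big\|\int_{-\infty}^te^{-i(t-s)\Lambda}F(s)\,ds\Big\|_{U^2}\ls\sup_{\|f\|_{V^2}\le1}\Big|\iint F\bar f\,dx\,dt\Big|\le\|F\|_{L^1_tL^2_x}.
\end{equation}
An $L^p_tL^r_x$ bound for free waves extends to $U^p$, atom by atom. Thus the first two bounds of \eqref{stri} hold in $V^{9/4}\supset V^2$, and the third holds in $U^2$.

Let $Q_{\le d}$ act on $e^{it\Lambda}f$ as a smooth cutoff to time frequencies of size at most $d$, and put $Q_{>d}=1-Q_{\le d}$. These operators are bounded on $V^p$, and $Q_{>d}$ annihilates free waves. The function $F=e^{it\Lambda}f$ satisfies $\|F(\cdot+s)-F\|_{L^p_tL^2_x}^p\le|s|\,\|f\|_{V^p}^p$. Averaging in $s$ gives
\begin{equation}\label{mod}
\|Q_{>d}f\|_{L^p_tL^2_x}\ls d^{-1/p}\|f\|_{V^p}.
\end{equation}

The next proof is the positivity argument of \cite{HY} and \cite[Appendix]{Yang}.

\begin{pro}\label{pro:bil}
If $f_1,f_2$ have frequency $\lambda$ and $\mu\ls\lambda$, then
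\[
\|\widetilde P_\mu(f_1f_2)\|_{L^2_{t,x}}\ls(\mu\lambda)^{1/2}\la\lambda\ra^C\|f_1\|_{V^{9/4}}\|f_2\|_{V^{9/4}} .
\]
\end{pro}
\begin{proof}
Put $\mathfrak n(f)=\|(h_\mu*|f|^2)^{1/2}\|_{L^4_x}$. Since $h_\mu\ge0$, this is a seminorm. The kernel of $\widetilde P_\mu$ is bounded by a multiple of $h_\mu$. Hence the Cauchy--Schwarz inequality gives
\[
\|\widetilde P_\mu(f_1f_2)\|_{L^2_{t,x}}\ls\|\mathfrak n(f_1)\|_{L^4_t}\|\mathfrak n(f_2)\|_{L^4_t}.
\]
For a $U^4$ atom $f$ of frequency $\lambda$, Lemma~\ref{lem:bil} applied on each step gives $\|\mathfrak n(f)\|_{L^4_t}^4\ls\mu\lambda\la\lambda\ra^C$. By the triangle inequality the bound extends to $U^4$, which contains $V^{9/4}$.
\end{proof}

\begin{pro}\label{pro:tri}
Let $f_0$ have frequency $\mu$ and let $f_1,f_2$ have frequency $\lambda\gtrsim\mu$. Suppose that one of them has bounded support in time. Then, for any choice of conjugations,
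\[
\Big|\iint f_0f_1f_2\,dx\,dt\Big|\ls\lambda^{-1/2}\la\lambda\ra^C\|f_0\|_{V^2}\|f_1\|_{V^{9/4}}\|f_2\|_{V^{9/4}} .
\]
If $f_0$ is a free wave, the right side may be multiplied by $(\mu/\lambda)^{2/9}$.
\end{pro}
\begin{proof}
Normalize the three norms to $1$. Let $d$ be a small multiple of $\mu\lambda^2\la\lambda\ra^{-4}$. By \eqref{phase1}, the integral of $Q_{\le d}f_0\,Q_{\le d}f_1\,Q_{\le d}f_2$ vanishes. It remains to integrate
\[
Q_{>d}f_0\,f_1f_2+Q_{\le d}f_0\,Q_{>d}f_1\,f_2+Q_{\le d}f_0\,Q_{\le d}f_1\,Q_{>d}f_2 .
\]
By \eqref{mod} and Proposition~\ref{pro:bil}, the first term contributes at most
\[
d^{-1/2}(\mu\lambda)^{1/2}\la\lambda\ra^C\ls\lambda^{-1/2}\la\lambda\ra^C .
\]
It is absent if $f_0$ is free. In the other two terms, place the factor with $Q_{>d}$ in $L^{9/4}_tL^2_x$, the low frequency in $L^3_tL^6_x$, and the remaining factor in $L^{9/2}_tL^3_x$. By \eqref{mod} and \eqref{stri}, they contribute at most
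\[
d^{-4/9}\mu^{2/3}\lambda^{1/6}\la\lambda\ra^C\ls(\mu/\lambda)^{2/9}\lambda^{-1/2}\la\lambda\ra^C .\qedhere
\]
\end{proof}

\section{Proof of Main results}
We choose absolute integers $k\ll N_1\ll N_0$ in this order. The integer $k$ is dictated by Section~\ref{sec:energy}, and $N_1,N_0$ by Section~\ref{sec:duh}. The resolution space $X$ has the norm
\[
\|w\|_X=\sup_\lambda\lambda^{-1/2}\la\lambda\ra^{N_1}\|P_\lambda w\|_{U^2}.
\]
It is used only for the nonlinear part of the solution. For a solution on $[0,T]$ put
\[
w^T(t)=\int_{-\infty}^te^{-i(t-s)\Lambda}\mathbf 1_{[0,T)}(s)\cN(s)\,ds,\qquad u^T=e^{-it\Lambda}u_0+w^T .
\]
Then $u^T=u$ on $[0,T]$, and $u^T$ is a free wave on each side of this interval. Define
\[
A(t)=\|(n,v)(t)\|_{\cH^N},\quad Z(t)=\|(n,v^\parallel)(t)\|_{W^{k+2,10}},\quad Y(t)=\|\omega(t)\|_{H^k}.
\]
Sobolev's inequality gives
\begin{equation}\label{vperp}
\|v^\perp\|_{W^{k-1,10}}\ls Y,\qquad Z+Y\ls A .
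\end{equation}

We claim the following two statements. The first is a dispersive estimate. Suppose that $\eps_1$ is small and that, on $[0,T]$,
\begin{equation}\label{boot}
A\le\eps_1,\qquad \|w^T\|_X\le\eps_1,\qquad Y\le\delta_1\ls\eps_1,\qquad \delta_1T\le1 .
\end{equation}
Then
\begin{equation}\label{claim1}
\|Z\|_{L^2(0,T)}\ls\eps_1,\qquad \|w^T\|_X\ls\eps_1^{3/2}+\delta_1T\eps_1 .
\end{equation}
The second is an energy estimate. There is $C_0=C_0(N,\tau_0)$ such that, as long as $A$ is small,
\begin{equation}\label{claim2}
A(t)\le C_0A(0)e^{C_0\int_0^t(Z^2+Y)},\qquad Y(t)\le C_0Y(0)e^{C_0\int_0^t(Z^2+Y)} .
\end{equation}

Let us deduce Theorems~\ref{thm1} and~\ref{thm2} from these claims. By time reversal we need only treat $t\ge0$. Put $\eps_1=4C_0\eps$ and $\delta_1=4C_0\delta$, where $\delta=Y(0)\ls\eps$, and consider times $T$ with $\delta T\le\kappa$.

On compact time intervals, Lemma~\ref{lem:null} and Bernstein's inequality give $\|P_\lambda\cN(t)\|_{L^2}\ls\lambda^{1/2}\la\lambda\ra^{-N_1}$. By \eqref{dual}, the norm $\|w^T\|_X$ is therefore continuous in $T$ and vanishes at $T=0$. So \eqref{boot} holds for small $T$. (If $\delta=0$, then $Y\equiv0$ by \eqref{claim2}.)

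Under \eqref{boot} we have $\int_0^T(Z^2+Y)\ls\eps^2+\kappa$. If $\eps_0$ and $\kappa$ are small, then \eqref{claim1} and \eqref{claim2} improve the bounds for $A$, $\|w^T\|_X$ and $Y$ by a factor $2$. By continuity and the local theory, the solution exists and satisfies \eqref{boot} as long as $\delta T\le\kappa$. This proves Theorem~\ref{thm2}, as well as the existence and the bounds in Theorem~\ref{thm1}.

Now let $\delta=0$. The function $e^{it\Lambda}P_\lambda u(t)$ has quadratic variation $O(\eps\lambda^{1/2}\la\lambda\ra^{-N_1})$ on $[0,\infty)$. It therefore has a limit in $L^2$ as $t\to\infty$. These bounds are summable in $\lambda$, so $e^{it\Lambda}u(t)$ converges in $L^2$. It is also bounded in $H^N$. Hence the limit $u_+$ lies in $H^N$, and the convergence holds in $H^s$ for $s<N$.

\subsection{Proof of \eqref{claim1}}\label{sec:duh}
By \eqref{boot},
\[
\|P_\lambda u^T\|_{U^2}\ls\eps_1\la\lambda\ra^{\frac12-N_1},\qquad \|P_\lambda u^T\|_{L^\infty_tL^2_x}\ls\eps_1\la\lambda\ra^{-N}.
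\]
The last bound of \eqref{stri} then gives
\[
\|Z\|_{L^2(0,T)}\ls\eps_1\sum_\lambda\lambda^{2/5}\la\lambda\ra^{k+C-N_1}\ls\eps_1,
\]
once $N_1$ is large enough in terms of $k$.

Let $C_1$ be the exponent in Proposition~\ref{pro:tri} plus $3$. We require $N_0\ge N_1+9C_1+4$ and $N_0\ge2N_1+1$. Then \eqref{interp} yields the gain of regularity
\begin{equation}\label{gain}
\|P_\lambda u^T\|_{V^{9/4}}\ls\eps_1\la\lambda\ra^{-N_1-C_1}.
\end{equation}
We fix an output frequency $\nu$ and estimate the three parts of $\cN$ through \eqref{dual}.

\medskip
\noindent\emph{(1) Estimates for $\cN_2$.}
Let $f$ be a test function of frequency $\nu$, supported in $[0,T)$, with $\|f\|_{V^2}\ls1$. We replace $u$ by $u^T$ and split the two inputs into frequencies $\mu\le\lambda$. Only $\lambda\gtrsim\nu$ contributes. By \eqref{null}, the multipliers cost a factor $\nu\la\lambda\ra^2$.

Suppose first that $\lambda\sim\nu$. We apply Proposition~\ref{pro:tri} with the input of frequency $\mu$ as $f_0$, treating its free part and $w^T$ separately. By \eqref{gain}, the total is at most a constant times
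\[
\eps_1^2\,\nu^{1/2}\la\nu\ra^{-N_1}\sum_{\mu\ls\nu}\Big((\mu/\nu)^{2/9}+\mu^{1/2}\la\mu\ra^{-N_1}\Big)\ls\eps_1^2\,\nu^{1/2}\la\nu\ra^{-N_1}.
\]
Suppose next that $\lambda\gg\nu$, so that $\mu\sim\lambda$. We take the test function as $f_0$. The total is at most a constant times
\[
\eps_1^2\,\nu\sum_{\lambda\gg\nu}\lambda^{-1/2}\la\lambda\ra^{-N_1}\ls\eps_1^2\,\nu^{1/2}\la\nu\ra^{-N_1}.
\]

\medskip
\noindent\emph{(2) Estimates for $\cN_3$.}
By Lemma~\ref{lem:null},
\[
\|P_\nu\cN_3\|_{L^1(0,T;L^2)}\ls\nu\la\nu\ra^{-N_1-1}\int_0^TZ^2A\,dt\ls\eps_1^3\,\nu^{1/2}\la\nu\ra^{-N_1}.
\]

\medskip
\noindent\emph{(3) Estimates for $\cN_\perp$.}
For $\nu\le1$ we use Bernstein's inequality from $L^{3/2}$ to $L^2$:
\[
\|P_\nu\cN_\perp\|_{L^2}\ls\nu^{1/2}\big(\|v^\perp\|_{L^6}\|\nabla(n,v)\|_{L^2}+\|v^\parallel\|_{L^6}\|\nabla v^\perp\|_{L^2}\big)\ls\nu^{1/2}YA .
\]
For $\nu\ge1$, Moser's product inequality and \eqref{vperp} give
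\[
\nu^{N_1}\|P_\nu\cN_\perp\|_{L^2}\ls YA+(Z+Y)\|\omega\|_{H^{N_1}}\ls YA+(Z+Y)(YA)^{1/2}.
\]
In the last step we interpolated $\omega$ between $L^2$ and $H^{2N_1}$. The integral of the right side over $(0,T)$ is at most a constant times
\[
\delta_1T\eps_1+(T^{1/2}\eps_1+\delta_1T)(\delta_1\eps_1)^{1/2}\ls\delta_1T\eps_1+\eps_1^{3/2}.
\]
Adding the three contributions proves \eqref{claim1}.\qed

\section{Energy estimates}\label{sec:energy}
In this section we prove \eqref{claim2}. By the local theory we may assume that the data, and hence the solution, belong to all Sobolev spaces. We write $\Theta=Z+Y$.

\subsection{The high-order energy}
We now use the variables $\ell=\log\rho$, $a=c\ell$ and $\bW=(a,v)$, in which the only quasilinear term is the transport. By Moser's inequalities and \eqref{vperp},
\[
\|\bW\|_{H^N}\sim A,\qquad \|\ell\|_{H^{N-1}}\ls A,\qquad \|(\ell,v)\|_{W^{k-1,10}}\ls\Theta .
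\]
The system becomes
\begin{equation}\label{Weq}
(\partial_t+\mathcal L)\bW=-\big(c(v\cdot\nabla\ell),\ v\cdot\nabla v+\nabla\Phi\big),
\end{equation}
where $\Phi=\phi-K\ell=K[(e^\ell-1-\ell)-(e^\phi-1-\phi)]$. The quadratic part of $\Phi$ is $\Phi_2=\frac12K[\ell^2-(K\ell)^2]$. Since $K$ gains two derivatives,
\begin{equation}\label{Phi}
\|\nabla\Phi\|_{H^N}\ls\Theta A,\qquad \|\nabla(\Phi-\Phi_2)\|_{H^N}\ls\Theta^2A .
\end{equation}

\medskip
\noindent\emph{Step 1: Equations for the modes.}
Let $W^\sigma$ be the modes \eqref{modes} of $\bW$. Since $W^{k-2,10}$ is an algebra, \eqref{Weq} gives
\begin{equation}\label{low}
\|(\partial_t+i\sigma\Lambda)W^\sigma\|_{W^{k-2,10}}\ls\Theta^2 .
\end{equation}
At high frequencies we keep the transport term:
\begin{equation}\label{high}
(\partial_t+i\sigma\Lambda+v\cdot\nabla)P_\lambda W^\sigma=R^\sigma_\lambda,\qquad \sum_{\lambda\gtrsim1}\lambda^{2N}\|R^\sigma_\lambda\|_{L^2}^2\ls\Theta^2A^2 .
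\end{equation}
Indeed, $R^\sigma_\lambda$ is a sum of terms $[v\cdot\nabla,m_\lambda c]\ell$, $[v\cdot\nabla,m_\lambda]v$ and $m_\lambda\nabla\Phi$, where $m_\lambda$ is a bump multiplier adapted to $|\xi|\sim\lambda$. Splitting $v$ at a small multiple of $\lambda$ gives the usual commutator bound
\[
\|[v\cdot\nabla,m_\lambda]F\|_{L^2}\ls\|\nabla v\|_{L^\infty}\sum_{\lambda'\sim\lambda}\|P_{\lambda'}F\|_{L^2}+\|\nabla F\|_{L^\infty}\sum_{\lambda'\gtrsim\lambda}\|P_{\lambda'}v\|_{L^2}.
\]
For $m_\lambda c$ the right side carries the extra factor $c(\lambda)\ls1$, which converts $P_{\lambda'}\ell$ into $P_{\lambda'}a$. Together with \eqref{Phi}, this proves \eqref{high}.

\medskip
\noindent\emph{Step 2: Trilinear forms.}
Let $\mu\ls\lambda$. For a symbol $b(\eta,\xi)$ supported in $|\eta|\sim\mu$, $|\xi|\sim\lambda$, put $\zeta=\xi+\eta$ and
\begin{gather*}
B_b(f_0,f_1,f_2)=\iint b(\eta,\xi)\widehat{f_0}(\eta)\widehat{f_1}(\xi)\widehat{f_2}(-\zeta)\,d\eta\,d\xi,\\
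\|b\|_S=\max_{|\alpha|+|\beta|\le8}\mu^{|\alpha|}\lambda^{|\beta|}\|\partial_\eta^\alpha\partial_\xi^\beta b\|_{L^\infty}.
\end{gather*}

\begin{lem}\label{lem:form}
We have $|B_b(f_0,f_1,f_2)|\ls\|b\|_S\|f_0\|_{L^\infty}\|f_1\|_{L^2}\|f_2\|_{L^2}$. If $f_1$ has frequency $\lambda$, then
\begin{multline*}
|B_b(f_0,v\cdot\nabla f_1,f_2)+B_b(f_0,f_1,v\cdot\nabla f_2)|\\
\ls\|b\|_S\|v\|_{W^{1,\infty}}\|f_0\|_{W^{1,\infty}}\|f_1\|_{L^2}\|f_2\|_{L^2}.
\end{multline*}
\end{lem}
\begin{proof}
We can write
\[
B_b=\iiint\beta(y,z)f_0(x-y)f_1(x-z)f_2(x)\,dx\,dy\,dz
\]
with $\iint(1+\lambda|z|)|\beta|\,dy\,dz\ls\|b\|_S$. This gives the first bound. For the second, integrate by parts in $x$ in the term containing $v\cdot\nabla f_2$. The sum becomes the integral of $\beta(y,z)f_2(x)$ against
\[
f_0(x-y)\big(v(x-z)-v(x)\big)\cdot\nabla f_1(x-z)-\dv_x\big(v(x)f_0(x-y)\big)f_1(x-z).
\]
Now use $|v(x-z)-v(x)|\le|z|\|\nabla v\|_{L^\infty}$ and $\|\nabla f_1\|_{L^2}\ls\lambda\|f_1\|_{L^2}$.
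\end{proof}

\medskip
\noindent\emph{Step 3: The cubic term.}
Let $m$ be a smooth nonnegative radial symbol that vanishes for $|\xi|\le1$ and equals $|\xi|^N$ for $|\xi|\ge2$. Put $E=\frac12\|m\bW\|_{L^2}^2$. Since $\mathcal L$ is skew-adjoint, \eqref{Weq} and \eqref{Phi} give $\frac d{dt}E=\mathcal T+O(\Theta^2A^2)$, where
\[
\mathcal T=-\la m^2a,c(v\cdot\nabla\ell)\ra-\la m^2v,v\cdot\nabla v\ra+\la m^2\dv v,\Phi_2\ra .
\]
We write $\mathcal T$ as a symmetric trilinear form in $\bW$ and expand its arguments in modes and dyadic frequencies. This gives a sum of terms
\begin{equation}\label{terms}
B_b(P_\mu W^{\sigma_0},P_\lambda W^{\sigma_1},P_{\lambda'}W^{\sigma_2}),\qquad \mu\le\lambda\le\lambda'\ls\lambda,\quad \lambda\gtrsim1,
\end{equation}
where $b$ includes fattened cutoffs to the three frequencies. Call a term \emph{separated} if $\mu\le2^{-10}\lambda$, and \emph{balanced} otherwise. We claim that
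\begin{equation}\label{bbound}
\|b\|_S\ls\la\mu\ra^C\lambda^{2N},
\end{equation}
and that in separated terms with $\sigma_1+\sigma_2=0$ the right side may be multiplied by $\min(\mu,1)$.

The quadratic terms in \eqref{Weq}, written in the variables $(a,v)$, lose at most two derivatives. This proves \eqref{bbound} for balanced terms. In a separated term, the low frequency can occupy four kinds of position in $\mathcal T$.

(a) It is the factor carrying $m^2$. Then $\mu\gtrsim1$, and the symbol is $O(\mu^{2N}\lambda^2)$, hence $O(\mu^2\lambda^{2N})$.

(b) It is the differentiated factor in $v\cdot\nabla\ell$ or $v\cdot\nabla v$. Then the symbol is $O(\mu\la\mu\ra\lambda^{2N})$.

(c) It is the advecting velocity. After symmetrization in the two high frequencies, that is, under $\xi\leftrightarrow-\zeta$, the symbol in the first term of $\mathcal T$ is a multiple of
\[
\xi\,m^2(\zeta)\frac{c(\zeta)}{c(\xi)}-\zeta\,m^2(\xi)\frac{c(\xi)}{c(\zeta)} .
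\]
The second term has the same symbol with $c$ replaced by $1$. Both are symbols of order $2N+1$ which vanish at $\eta=0$. Their $S$ norm is therefore $O(\mu\lambda^{2N})$.

(d) It is a factor of $\Phi_2$. The term is then a multiple of the integral of $\widehat\ell(\eta)\,\widehat a(\xi)\,\widehat g(-\zeta)$ against
\[
\gamma(\eta,\xi)=m^2(\zeta)\,\frac{|\zeta|}{\la\zeta\ra^2c(\xi)}\,\big(1-\la\eta\ra^{-2}\la\xi\ra^{-2}\big).
\]
Since $c(\xi)\ge\la\xi\ra^{-1}$, we have $\gamma=O(\lambda^{2N})$, which proves \eqref{bbound}. Now insert $a=\frac12(W^++W^-)$ and $g=\frac i2(W^+-W^-)$. The high mode $W^0$ does not occur. After symmetrization, the coefficient of $\widehat{W^+}(\xi)\widehat{W^-}(-\zeta)$ is a multiple of $\gamma(\eta,-\zeta)-\gamma(\eta,\xi)$. This is smooth in $\eta$ and vanishes at $\eta=0$. For $\mu\le1$ its $S$ norm is therefore $O(\mu\lambda^{2N})$. The claim is proved.

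\medskip
\noindent\emph{Step 4: The correction.}
Consider first the terms \eqref{terms} with $\sigma_0=0$, together with the balanced terms that contain a zero mode. Put that zero mode in $L^\infty$. By \eqref{bbound}, \eqref{Bern} and \eqref{vperp}, their sum is $O(YA^2)$, provided that $k$ is large.

In all other terms we divide by the phase
\[
\Omega=\sigma_0\Lambda(|\eta|)+\sigma_1\Lambda(|\xi|)+\sigma_2\Lambda(|\zeta|).
\]
There are three cases. In each, the derivatives are weighted as in the definition of $\|\cdot\|_S$ and are bounded by means of \eqref{Lsym}.
\begin{itemize}
\item In a balanced term, all $\sigma_j$ are nonzero and $\mu\sim\lambda\gtrsim1$. By \eqref{phase1}, $|\Omega|\gtrsim\mu^{-1}$. The derivatives of $\Omega$ are $O(\mu)$.
\item In a separated term with $\sigma_1+\sigma_2=0$, we have $|\Omega|\gtrsim\mu\la\mu\ra^{-2}$. This follows from \eqref{phase1} if $\sigma_1\ne0$, and is obvious if $\sigma_1=0$. The derivatives of $\Omega$ are $O(\mu)$, by the mean value theorem applied to $\Lambda(|\xi|)-\Lambda(|\xi+\eta|)$.
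\item In a separated term with $\sigma_1+\sigma_2\ne0$, \eqref{phase2} gives $|\Omega|\gtrsim\la\mu\ra^{-2}\Lambda(\lambda)$. The derivatives of $\Omega$ are $O(\Lambda(\lambda))$, and $\Lambda(\lambda)\gtrsim1$.
\end{itemize}
In the second case, the extra factor $\min(\mu,1)$ from Step 3 cancels the small divisor. So in every case $\widetilde b=b/(i\Omega)$ satisfies $\|\widetilde b\|_S\ls\la\mu\ra^C\lambda^{2N}$.

Let $\mathcal B$ be the real part of the sum of these terms, with $b$ replaced by $\widetilde b$. We fix $k\ge C+5$, where $C$ is this last exponent. Then Lemma~\ref{lem:form} and \eqref{Bern} give $|\mathcal B|\ls\Theta A^2\ls A^3$.

Now differentiate $\mathcal B$ in time, using \eqref{low} for the first argument and \eqref{high} for the other two. The linear parts give the symbol $-i\Omega\widetilde b=-b$, and so they cancel the remaining terms of $\mathcal T$. The contributions of \eqref{low} and of $R^\sigma_\lambda$ are $O(\Theta^2A^2)$ by the first bound of Lemma~\ref{lem:form}. The two transport terms together are $O(\Theta^2A^2)$ by the second bound. In each case we sum in $\mu$ by \eqref{Bern} and in $\lambda$ by the Cauchy--Schwarz inequality. Since $\Theta^2\ls Z^2+Y$, we obtain
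\[
\Big|\frac d{dt}(\mathcal E+E+\mathcal B)\Big|\ls(Z^2+Y)A^2 ,
\]
where $\mathcal E$ is the conserved energy \eqref{Ham}. Because $\ell-n$ is quadratic, we have $\|\bW\|_{L^2}^2\ls\mathcal E+A^4$. Hence $\mathcal E+E+\mathcal B\sim A^2$ for small $A$. Gronwall's inequality gives the first part of \eqref{claim2}.

\subsection{The vorticity}
Put $D_t=\partial_t+v\cdot\nabla$. The forces in \eqref{EP} are gradients, so $D_t\omega=\omega\cdot\nabla v-\omega\dv v$. For $|\alpha|\le k$, it follows that $D_t\partial^\alpha\omega$ is a sum of products $\partial^\beta\nabla v\,\partial^\gamma\omega$ with $|\beta|+|\gamma|\le k$. Thus $e=\sum_{|\alpha|\le k}\|\partial^\alpha\omega\|_{L^2}^2\sim Y^2$ satisfies
\[
\frac{de}{dt}=\Gamma(\nabla v).
\]
Here $\Gamma(M)$ is linear in the matrix field $M$. It is a finite sum of integrals $\int\partial^\beta M\,\partial^\gamma\omega\,\partial^\alpha\omega$ with $|\beta|+|\gamma|\le k$ and $|\alpha|\le k$. Let $\|\cdot\|_*$ be the norm of $W^{k,\infty}+H^k$. Since $k\ge2$,
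\begin{equation}\label{Gam}
|\Gamma(M)|\ls\|M\|_*Y^2,\qquad \|D_t\partial^\alpha\omega\|_{L^2}\ls\|\nabla v\|_*Y\ls\Theta Y .
\end{equation}

Take $M=-\nabla^2\Delta^{-1}n$, so that $\|M\|_{W^{k+1,\infty}}\ls Z$. The continuity equation gives
\[
\nabla v-\partial_tM=\nabla v^\perp-\nabla(nv^\parallel)^\parallel-\nabla(nv^\perp)^\parallel .
\]
The first and third terms are $O(Y)$ in $H^k$. The second is $O(Z^2)$ in $W^{k,\infty}$. When $\Gamma(M)$ is differentiated in time, the transport terms acting on the two factors of $\omega$ integrate by parts to
\[
\int\dv(v\,\partial^\beta M)\,\partial^\gamma\omega\,\partial^\alpha\omega=O(\Theta ZY^2).
\]
By \eqref{Gam} we find $\frac d{dt}\Gamma(M)=\Gamma(\partial_tM)+O(\Theta ZY^2)$. Therefore
\[
\Big|\frac d{dt}\big(e-\Gamma(M)\big)\Big|\ls(Z^2+Y)Y^2,\qquad e-\Gamma(M)\sim Y^2 .
\]
Gronwall's inequality gives the second part of \eqref{claim2}. This completes the proofs of Theorems~\ref{thm1} and~\ref{thm2}.\qed

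\section{Appendix}
\begin{proof}[Proof of Lemma~\ref{lem:kernel}]
To prove \eqref{ker1}, rotate so that the centre of the cube lies on the first axis, and write $\xi=(\xi_1,\xi')$ and $r=|\xi|$. Then
\[
\nabla_{\xi'}^2\Lambda=\frac{\Lambda'}rI+\Big(\Lambda''-\frac{\Lambda'}r\Big)\frac{\xi'\otimes\xi'}{r^2}.
\]
By \eqref{Lsym} and the smallness of $\kappa_0$, this matrix is comparable to $\lambda^{-1}\Lambda'(\lambda)I$ on the support of $\chi$. Fix $\xi_1$ and rescale $\xi'$ by $\mu$. Up to a linear function, the phase becomes $t\mu^2\lambda^{-1}\Lambda'(\lambda)$ times a uniformly convex function whose derivatives are uniformly bounded. By stationary phase in two variables, the $\xi'$ integral is $O(\lambda/(\Lambda'(\lambda)|t|))$. Integration in $\xi_1$ gives \eqref{ker1}.

To prove \eqref{ker2} we may assume $|t|\ge1$, since $|\mathcal K_\chi|\ls\lambda^3$. If $|x|\ll|t|\Lambda'(\lambda)$, integration by parts and \eqref{Lsym} give
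\[
|\mathcal K_\chi|\ls\lambda^3\la t\lambda\Lambda'(\lambda)\ra^{-2},
\]
which is sufficient. Otherwise $|x|\gtrsim|t|\la\lambda\ra^{-3}$. In polar coordinates,
\[
|\mathcal K_\chi(t,x)|\ls|x|^{-1}\max_\pm|J_\pm|,\qquad J_\pm=\int_0^\infty e^{i(\pm r|x|-t\Lambda(r))}\chi(r)\,r\,dr .
\]
It suffices to show that $|J_\pm|\ls\lambda\la\lambda\ra^C|t|^{-1/3}$.

Suppose that $\chi$ is supported in $r\le1$. There $s\ge\frac12$, so \eqref{Lder} gives $|\Lambda''|\sim\lambda$. The trivial bound and van der Corput's lemma yield
\[
|J_\pm|\ls\min\big(\lambda^2,\lambda^{1/2}|t|^{-1/2}\big)\le\lambda|t|^{-1/3}.
\]

Suppose now that $\lambda\gtrsim1$. By \eqref{Lder} we have $\Lambda''=-F_1F_2$, where $F_1=rs^2(\tau+s)^{-3/2}$ and $F_2=3s^2+4\tau s-\tau$. These functions satisfy
\[
F_1\gtrsim rs^2,\qquad |F_1'|\ls F_1/r,\qquad |F_2'|\ge12rs^3 .
\]
Hence, for $r\sim\lambda$,
\[
|\Lambda''|+|\Lambda'''|\gtrsim F_1|F_2'|\gtrsim\lambda^{-8}.
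\]
The derivatives $\Lambda'''$ and $\Lambda^{(4)}$ are bounded on this range. So the support of $\chi$ splits into $O(\lambda^9)$ intervals, on each of which $|\Lambda''|\gtrsim\lambda^{-8}$ or $|\Lambda'''|\gtrsim\lambda^{-8}$. Van der Corput's lemma on each interval gives $|J_\pm|\ls\lambda^C|t|^{-1/3}$.
\end{proof}

\end{document}
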